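\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\Cliq}{\mathsf{Cliq}}
\newcommand{\Link}{\mathsf{Link}}
\newcommand{\Last}{\mathsf{Last}}
\newcommand{\Comm}{\mathsf{Comm}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\Dom}{\operatorname{Dom}}

\begin{document}

\title[Graph product Khintchine inequalities from corners]{Graph product Khintchine inequalities from corners: a short proof and sharp growth}
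\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Khintchine inequality of Ricard and Xu for free products of C$^\ast$-algebras has a graph product version due to Caspers, Klisse and Larsen. We give a short proof of it, with a smaller constant and a reverse estimate. The proof rests on one identity, which recovers an operator of length $d$ from finitely many of its corners on the Fock space. For graphs without induced squares our embedding is the original one. For the other graphs the original definition is ambiguous, and the linear bound holds in general only after the embedding is rescaled. We find the exact order of the scaling factor and correct the resulting Haagerup inequality for right-angled Hecke C$^\ast$-algebras.
\end{abstract}

\maketitle

\section*{Introduction}

Green's graph product \cite{Green} assembles groups indexed by the vertices of a simplicial graph $\Gamma$ into one group, in which two vertex groups commute if they are joined by an edge and are free otherwise. Caspers and Fima \cite{CF} carried the construction over to operator algebras. There it interpolates between reduced free products and minimal tensor products, and it includes the Hecke C$^\ast$-algebras of right-angled Coxeter groups.

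A Khintchine inequality for such an algebra $A$ compares the space $\chi_d(A)$ of operators of length $d$ with an explicit operator space $X_d$ built from column and row Hilbert spaces. For free groups, estimates of this type are due to Haagerup \cite{Haagerup} and Buchholz \cite{Buchholz}. Ricard and Xu \cite{RX} treated free products, and Caspers, Klisse and Larsen \cite[Theorems 0.1 and 2.9]{CKL} treated graph products. We give a short proof of the last result in the following form. The space $X_d$ is that of \cite{CKL}, recalled in \eqref{Eqn=Xd}. The integer $N_d$ depends only on $\Gamma$ and $d$ and counts prefixes of words, see Section \ref{Sect=Words}.

\begin{theorem}\label{Thm=A}
Let $(A,\varphi)=\ast_{v,\Gamma}(A_v,\varphi_v)$ be the reduced graph product, over any finite simplicial graph $\Gamma$, of unital C$^\ast$-algebras with GNS-faithful states. For each $d\geq 1$ there are linear maps
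\[
j_d\colon \chi_d(A)\to X_d,\qquad \pi_d\colon \Dom(\pi_d)=j_d(\chi_d(A))\to\chi_d(A)
\]
with the following properties:
\begin{enumerate}[label=(\roman*)]
\item $\pi_d(j_d(x))=x$ for all $x\in\chi_d(A)$;
\item $\Vert\pi_d\Vert_{cb}\leq(\#\Cliq(\Gamma))^2\,d$;
\item $\Vert j_d\Vert_{cb}\leq N_d$.
\end{enumerate}
If $\Gamma$ has no induced square, then $N_d=1$ and $j_d$ is the map defined in \cite{CKL}.
\end{theorem}

The statement in \cite{CKL} consists of (i) and (ii), with the constant $(\#\Cliq(\Gamma))^3d$; whether this can be lowered is asked in \cite[Remark 2.10]{CKL}. The proof there defines $j_d$ on elementary tensors through a family of permutations, multiplies the tensors out in the free product, and returns to the graph product through two families of partial isometries, each with its own permutations. We instead take a tuple $\kappa_d(x)=(E_\alpha xE_\beta)$ of corners of $x$, where $E_\alpha$ projects onto the words with a given length and a given set of last letters. The inequality is then read off from the identity
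\[
x=\sum M_\alpha\,(E_\alpha xE_\beta\otimes 1)\,M_\beta^\ast ,
\]
in which $M_\alpha$ is concatenation of words. No free product is needed.

Our embedding is $j_d=N_d\kappa_d$, so for graphs with an induced square the linear bound in (ii) relies on a normalisation. No such factor appears in \cite{CKL}. However, for exactly these graphs the permutation in \cite[Definition 2.3]{CKL} need not be unique (Remark \ref{Rmk=Square}), and the linear bound for the unscaled map is false. The true growth is as follows. Let $\nu$ be the largest $m$ for which $\Gamma$ contains $m$ pairs of distinct non-adjacent vertices such that vertices from different pairs are adjacent; for complete graphs put $\nu=1$. Thus $\nu=1$ if and only if $\Gamma$ has no induced square.

\begin{theorem}\label{Thm=B}
We have $N_d\leq d^{\nu-1}$. For every matrix $x$ over $\chi_d(A)$,
\begin{equation}\label{Eqn=TwoSided}
\Vert\kappa_d(x)\Vert\leq\Vert x\Vert\leq(\#\Cliq(\Gamma))^2\,d^{\nu}\,\Vert\kappa_d(x)\Vert .
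\end{equation}
If $A$ is the right-angled Hecke C$^\ast$-algebra with parameter $q$, and $C_q$ is the constant defined in Section \ref{Sect=Hecke}, then
\begin{equation}\label{Eqn=Haagerup}
\Vert x\Vert\leq C_q\,(\#\Cliq(\Gamma))^2\,d^{(3\nu-1)/2}\,\Vert x\Vert_2,\qquad x\in\chi_d(A).
\end{equation}
If $\Gamma$ is not complete, both exponents are optimal for the Hecke C$^\ast$-algebras with all $q_s>1$.
\end{theorem}

In particular the linear Haagerup inequality \cite[Theorem 0.2]{CKL} fails for these algebras when $\Gamma$ has an induced square. Its application to simplicity \cite[Theorem 5.7]{CKL} needs only a polynomial bound. Theorem \ref{Thm=B} is not used in the proof of Theorem \ref{Thm=A}.

Several ingredients come from earlier work. Corners give the lower estimates in \cite{Buchholz} and \cite{RX}. The expansion into creation, diagonal and annihilation operators in Lemma \ref{Lem=Sort} is that of \cite{RX} and \cite[Proposition 2.6]{CKL}, in the form given by Borst \cite[Lemma 2.2]{Borst}; we include a short proof. Borst also expressed the indices of $X_d$ through last letters and proved a reverse inequality with another target space. The work closest in method is that of Oliveira Santos \cite{OS} on median groups. It factors convolution operators through maps whose norms count points in intervals, and obtains the constant $\binom{\omega+d}{d}$ for right-angled Artin groups with clique number $\omega$. Prefix counts were used for Hecke algebras in \cite{Caspers}. Klisse and Perovi\'c \cite{KP} identified the absence of induced squares as the relevant hypothesis for a related Haagerup-type condition.

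\subsection*{\normalfont\emph{Structure}}
Section \ref{Sect=Prelim} fixes notation. Section \ref{Sect=Main} contains the whole proof of Theorem \ref{Thm=A}, and Section \ref{Sect=Growth} that of Theorem \ref{Thm=B}.

\section{Preliminaries and notation}\label{Sect=Prelim}

\subsection{Graphs and words}\label{Sect=Words}
Throughout, $\Gamma$ is a finite simplicial graph and $\Cliq(\Gamma)$ is its set of cliques, including the empty one. No vertex is adjacent to itself. Let $W$ be the right-angled Coxeter group generated by the vertices, with relations $s^2=e$, and $st=ts$ for adjacent $s,t$. A product in $W$ is {\bf reduced} if the word lengths $\vert\cdot\vert$ of its factors add up. A {\bf clique word} is the product of the vertices of a clique.

We use the normal form theorem \cite{Green}, \cite[Section 3.4]{Davis}. A word is reduced if and only if any two occurrences of a letter $s$ are separated by a letter $t\neq s$ not adjacent to $s$. Two reduced expressions of one element differ by {\bf shuffles}, that is, exchanges of consecutive letters which are adjacent in $\Gamma$.

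Let $\Last(\bw)$ be the clique of letters which can be shuffled to the end of $\bw$, and let $\Link(\bw)$ be the set of vertices adjacent to all letters of $\bw$. For a reduced product $\bu\br$,
\begin{equation}\label{Eqn=Last}
\Last(\bu\br)=\Last(\br)\cup\big(\Last(\bu)\cap\Link(\br)\big),
\end{equation}
and we call $\bu$ a {\bf prefix} of $\bu\br$. The {\bf shape} of $\bu$ is
\[
\sh(\bu):=(\vert\bu\vert,\Last(\bu)).
\]
Let $N_d$ be the largest number of prefixes of a single element of $W$ which have length at most $d$ and a common shape. It is finite because $\Gamma$ is.

Fix a reduced expression $\bw=w_1\cdots w_n$. The prefixes of $\bw$ correspond to the sets $U$ of positions such that $w_i$ and $w_j$ are adjacent whenever $i<j$, $i\notin U$ and $j\in U$. These sets are closed under unions and intersections. If $U,U'$ give the prefixes $\bu,\bu'$, then the subwords $\bz,\br,\br'$ on $U\cap U'$, $U\setminus U'$, $U'\setminus U$ give reduced products
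\begin{equation}\label{Eqn=Meet}
\bu=\bz\br,\quad \bu'=\bz\br',\quad\text{with all letters of $\br$ in $\Link(\br')$.}
\end{equation}

\subsection{Graph products of operator algebras}
We recall the construction of \cite{CF}. For each vertex $v$ let $A_v$ be a unital C$^\ast$-algebra with a GNS-faithful state $\varphi_v$. Write $A_v^\circ=\ker\varphi_v$ and $L^2(A_v)=\mathbb{C}\Omega_v\oplus\cH_v$, where $\Omega_v$ is the cyclic vector. For a reduced word $\bw=w_1\cdots w_n$ put $\cH_\bw=\cH_{w_1}\otimes\cdots\otimes\cH_{w_n}$, and put $\cH_e=\mathbb{C}\Omega$. Different reduced expressions are identified by flipping tensor factors. This is unambiguous, since shuffles never exchange equal letters. Thus $\cH_{\bu\br}=\cH_\bu\otimes\cH_\br$ for reduced products. The {\bf Fock space} is $\cH=\bigoplus_{\bw\in W}\cH_\bw$.

An operator $a\in\cB(L^2(A_v))$ acts on $\cH$ as $a\otimes1$ on each of the spaces
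\[
\cH_\br\oplus\cH_{v\br}=L^2(A_v)\otimes\cH_\br,\qquad v\br\text{ reduced}.
\]
Operators at adjacent vertices act on different tensor factors and commute. The {\bf graph product} $A$ is the C$^\ast$-algebra generated by the $A_v$, and $\varphi$ is the vector state of $\Omega$. A {\bf reduced operator} of type $\bw$ and length $d$ is a product $a_1\cdots a_d$ with $a_i\in A_{w_i}^\circ$ and $\bw=w_1\cdots w_d$ reduced. We write $\chi_d(A)$ for the closed span of the reduced operators of length $d$.

The projection of $L^2(A_v)$ onto $\cH_v$ acts on $\cH$ as the projection $P_v$ onto the words with prefix $v$. Hence $P_sP_t=0$ if $s,t$ are distinct and not adjacent. For $a\in A_v^\circ$ we have $P_v^\perp aP_v^\perp=0$, so
\begin{equation}\label{Eqn=Split}
a=a^++a^0+a^-,\qquad a^+:=P_vaP_v^\perp,\quad a^0:=P_vaP_v,\quad a^-:=P_v^\perp aP_v.
\end{equation}

\subsection{Column and row Hilbert spaces}
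Put $H=\bigoplus_v\cH_v$. Let $L_k=\cB(\mathbb{C},H^{\otimes k})$ and $K_m=\cB(H^{\otimes m},\mathbb{C})$ be the column and row spaces. For an operator space $F\subseteq\cB(\cK)$ the natural inclusion of the Haagerup tensor product
\begin{equation}\label{Eqn=Haag}
L_k\otimes_hF\otimes_hK_m\subseteq\cB(H^{\otimes m}\otimes\cK,\,H^{\otimes k}\otimes\cK)
\end{equation}
is completely isometric \cite[Section 9.3]{ER}. All tensor products are completed.

For a clique $\Gamma_0$ with clique word $\bc$, let $A_{\Gamma_0}\subseteq\cB(\cH_\bc)$ be the closed span of the operators $\bigotimes_{v\in\Gamma_0}P_va_v\vert_{\cH_v}$ with $a_v\in A_v$. (In \cite{CKL} this space is represented, with multiplicity, on the free product Fock space.) Let $\Comm(\Gamma_0)$ be the set of pairs of disjoint cliques in $\Link(\bc)$, and $\Cliq(\Gamma,l)$ the set of cliques with $l$ vertices. Then $X_d$ is the $\ell^\infty$-direct sum
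\begin{equation}\label{Eqn=Xd}
X_d=\bigoplus_{l=0}^d\ \bigoplus_{k=0}^{d-l}\ \bigoplus_{\Gamma_0\in\Cliq(\Gamma,l)}\ \bigoplus_{(\Gamma_1,\Gamma_2)\in\Comm(\Gamma_0)}L_k\otimes_hA_{\Gamma_0}\otimes_hK_{d-k-l}.
\end{equation}
We label a summand by $\alpha=(k+l,\Gamma_0\cup\Gamma_1)$ and $\beta=(d-k,\Gamma_0\cup\Gamma_2)$. This identifies the index set with the set $I_d$ of pairs $(\alpha,\beta)=((n,\Lambda),(n',\Lambda'))$ such that $0\leq n,n'\leq d$, the sets $\Lambda,\Lambda'$ are cliques, and
\begin{equation}\label{Eqn=Index}
n+n'-\#(\Lambda\cap\Lambda')=d.
\end{equation}

\section{The graph product Khintchine inequality}\label{Sect=Main}

In this section we recover an operator of length $d$ from its corners and deduce Theorem \ref{Thm=A}.

A {\bf factorisation} of $\bw$ is a reduced product $\bw=\bu\bc\bv^{-1}$ in which $\bc$ is a clique word. Given a reduced operator $a=a_1\cdots a_d$ of type $\bw$, shuffle its factors into an order $b_1\cdots b_d$ which spells $\bu$, $\bc$, $\bv^{-1}$ in turn. With $k=\vert\bu\vert$ and $l=\vert\bc\vert$, put
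\[
a_{\bu,\bc,\bv}:=b_1^+\cdots b_k^+\;b_{k+1}^0\cdots b_{k+l}^0\;b_{k+l+1}^-\cdots b_d^-.
\]

\begin{lemma}\label{Lem=Sort}
We have $a=\sum a_{\bu,\bc,\bv}$, summed over the factorisations of $\bw$.
\end{lemma}

\begin{proof}
Expand $a$ into $3^d$ terms by \eqref{Eqn=Split}. Undoing the shuffle shows that each $a_{\bu,\bc,\bv}$ is one of them, and its signs determine $\bu,\bc,\bv$. Conversely, suppose a non-zero term has consecutive factors $f^\epsilon g^\delta$ with $f\in A_s^\circ$, $g\in A_t^\circ$, $\epsilon\neq+$ and $\delta\neq-$. Then $f^\epsilon g^\delta=f^\epsilon P_sP_tg^\delta$, and $s\neq t$ as the word is reduced. So $s,t$ are adjacent and the two factors may be exchanged. Such exchanges sort the signs into the order $+,0,-$. They then permute the factors of sign $0$ arbitrarily, so the letters of these factors form a clique.
\end{proof}

For $\alpha=(n,\Lambda)$ with $n\leq d$, let $E_\alpha$ be the projection onto $\bigoplus_{\sh(\bu)=\alpha}\cH_\bu$. Define the {\bf concatenation map}
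\[
M_\alpha\colon E_\alpha\cH\otimes\cH\to\cH
\]
on $\cH_\bu\otimes\cH_\br$ as the identification with $\cH_{\bu\br}$ if $\bu\br$ is reduced, and as $0$ otherwise. Each $\cH_\bw$ receives one summand for each prefix of $\bw$ of shape $\alpha$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{Eqn=NormM}
\Vert M_\alpha\Vert^2\leq N_d.
\end{equation}

\begin{proposition}\label{Prop=Corners}
For every $x\in\chi_d(A)$,
\begin{equation}\label{Eqn=Corners}
x=\sum_{(\alpha,\beta)\in I_d}M_\alpha\,(E_\alpha xE_\beta\otimes1)\,M_\beta^\ast.
\end{equation}
\end{proposition}

\begin{proof}
Both sides are linear and continuous in $x\in\cB(\cH)$. By Lemma \ref{Lem=Sort} it suffices to treat $x=a_{\bu,\bc,\bv}$. This operator removes a prefix $\bv$, acts on a prefix $\bc$ of what remains, and puts $\bu$ in front. It gives $0$ if a prefix is missing or the result is not reduced. So $x$ consists of the blocks
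\begin{equation}\label{Eqn=Blocks}
x_0\otimes1\colon\cH_{\bv\bc}\otimes\cH_\br\to\cH_{\bu\bc}\otimes\cH_\br,\qquad \bv\bc\br\text{ and }\bu\bc\br\text{ reduced},
\end{equation}
where $x_0\colon\cH_\bv\otimes\cH_\bc\to\cH_\bu\otimes\cH_\bc$ is the elementary tensor
\begin{equation}\label{Eqn=Tensor}
x_0=(b_1\cdots b_k\Omega)\otimes(b_{k+1}^0\cdots b_{k+l}^0)\vert_{\cH_\bc}\otimes\langle\,\cdot\,,b_d^\ast\cdots b_{k+l+1}^\ast\Omega\rangle.
\end{equation}
Extending $x_0$ by zero, this says that $x=M_{\sh(\bu\bc)}(x_0\otimes1)M_{\sh(\bv\bc)}^\ast$.

It remains to see which blocks \eqref{Eqn=Blocks} lie in a corner indexed by $I_d$. Since $\bu\bc\bv^{-1}$ is reduced, $\Last(\bu)\cap\Last(\bv)\cap\Link(\bc)$ is empty. Hence \eqref{Eqn=Last} gives $\Last(\bu\bc\br)\cap\Last(\bv\bc\br)=\Last(\bc\br)$. For the shapes of $\bu\bc\br$ and $\bv\bc\br$, the left hand side of \eqref{Eqn=Index} is therefore
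\[
\vert\bu\bc\br\vert+\vert\bv\bc\br\vert-\#\Last(\bc\br)=d+\vert\br\vert+\big(\vert\bc\br\vert-\#\Last(\bc\br)\big).
\]
The bracket is non-negative and vanishes for $\br=e$. So the total is $d$ exactly when $\br=e$. Thus $(\sh(\bu\bc),\sh(\bv\bc))$ lies in $I_d$, the corresponding corner of $x$ is $x_0$, and all other corners indexed by $I_d$ vanish.
\end{proof}

The next lemma is needed only for the last sentence of Theorem \ref{Thm=A}.

\begin{lemma}\label{Lem=Square}
In \eqref{Eqn=Meet}, suppose that $\Last(\bu)=\Last(\bu')$ and $\br,\br'\neq e$. Then each of $\br,\br'$ contains two distinct non-adjacent letters. In particular $N_d=1$ if $\Gamma$ has no induced square.
\end{lemma}

\begin{proof}
Take $s\in\Last(\br)\subseteq\Last(\bz\br)=\Last(\bz\br')$. It is not a letter of $\br'$, so $s\in\Last(\bz)$ by \eqref{Eqn=Last}. As $\bz\br$ is reduced, $\br$ contains a letter $t\neq s$ not adjacent to $s$. The same argument gives $s',t'$ in $\br'$, and the four letters span an induced square. Two distinct prefixes of the same shape satisfy the hypotheses.
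\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm=A}]
Fix a reduced expression for each $\bu\in W$, so that $\cH_\bu\subseteq H^{\otimes\vert\bu\vert}$. Let $(\alpha,\beta)$ label a summand of \eqref{Eqn=Xd}, and let $\bc$ be the clique word of $\Gamma_0$. All words of shape $\alpha$ or $\beta$ end in $\bc$, so
\[
E_\alpha\cH\subseteq H^{\otimes k}\otimes\cH_\bc,\qquad E_\beta\cH\subseteq H^{\otimes(d-k-l)}\otimes\cH_\bc .
\]
By the proof of Proposition \ref{Prop=Corners}, the corner $E_\alpha aE_\beta$ of a reduced operator of type $\bw$ and length $d$ is the sum of the tensors \eqref{Eqn=Tensor} over the factorisations
\begin{equation}\label{Eqn=Fact}
\bw=\bu\bc\bv^{-1},\qquad\sh(\bu\bc)=\alpha,\quad\sh(\bv\bc)=\beta.
\end{equation}
These tensors lie in $L_k\otimes_hA_{\Gamma_0}\otimes_hK_{d-k-l}$. By \eqref{Eqn=Haag} we obtain a complete contraction
\[
\kappa_d\colon\chi_d(A)\to X_d,\qquad\kappa_d(x):=(E_\alpha xE_\beta)_{(\alpha,\beta)\in I_d}.
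\]
Set $j_d:=N_d\kappa_d$, which gives (iii). On its range define
\[
\pi_d(y):=N_d^{-1}\sum_{(\alpha,\beta)\in I_d}M_\alpha(y_{\alpha,\beta}\otimes1)M_\beta^\ast .
\]
Then (i) is \eqref{Eqn=Corners}. Each term of $\pi_d$, with its factor $N_d^{-1}$, is completely contractive by \eqref{Eqn=NormM}. For fixed $\Lambda,\Lambda'$ there are at most $d$ non-zero terms: $n$ determines $n'$, and we need $n=0$ if $\Lambda$ is empty and $1\leq n\leq d$ otherwise. This proves (ii).

Finally, by \eqref{Eqn=Last} the conditions \eqref{Eqn=Fact} are conditions (1)--(6) of \cite[Definition 2.3]{CKL}, and \eqref{Eqn=Tensor} is the tensor which defines $j_d$ there, up to the choice of reduced expressions. If $\Gamma$ has no induced square, then $N_d=1$ by Lemma \ref{Lem=Square}. So \eqref{Eqn=Fact} has at most one solution and the two maps agree.
\end{proof}

\begin{remark}\label{Rmk=Square}
Let $\{s,t\}$ and $\{s',t'\}$ be the non-adjacent pairs of an induced square. Then
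\[
(st)^2(s't')^2=(sts\,s')(t\,t's't')=(s\,s't's')(tst\,t').
\]
Both factorisations have $l=0$, $k=4$, $\Gamma_1=\{s,s'\}$ and $\Gamma_2=\{t,t'\}$. So the uniqueness asserted in \cite[Definition 2.3]{CKL} fails. One can repair the definition by summing over all solutions of \eqref{Eqn=Fact}, which gives $\kappa_d$, or by selecting one. Neither choice admits a linear bound, see Remark \ref{Rmk=Scaling}.
\end{remark}

\section{Sharp growth and Haagerup inequalities for right-angled Hecke C$^\ast$-algebras}\label{Sect=Growth}

We now estimate $N_d$ and test the result on Hecke C$^\ast$-algebras.

\subsection{Counting prefixes}
We use two classical theorems. Every finite distributive lattice is isomorphic to the lattice of down-sets of a finite poset \cite{Birkhoff}. A finite poset whose antichains have at most $\nu$ elements is a union of $\nu$ chains \cite{Dilworth}.

\begin{lemma}\label{Lem=Count}
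We have $N_d\leq d^{\nu-1}$.
\end{lemma}

\begin{proof}
Only $e$ has no last letter, so fix $\bw\in W$ and a clique $\Lambda\neq\emptyset$. Let $\cP$ be the set of prefixes $\bu$ of $\bw$ with $\Last(\bu)=\Lambda$, viewed as sets of positions and ordered by inclusion. We may assume that $\cP$ is non-empty. Write $U_\Lambda$ for the set of positions in $U$ which carry a letter of $\Lambda$.

Let $U,U'\in\cP$ and use the notation of \eqref{Eqn=Meet}. If $U\not\subseteq U'$, then the final letter of $\br$ lies in $\Lambda$. So $U\mapsto U_\Lambda$ is an order embedding. Each $s\in\Lambda$ is absent from $\br$ or from $\br'$, say from $\br'$, and then $s\in\Last(\bz)\cap\Link(\br')$ by \eqref{Eqn=Last}. Using \eqref{Eqn=Last} again we get $\Last(\bz\br\br')=\Lambda\subseteq\Last(\bz)$. Hence $U\cup U'\in\cP$. Repeatedly deleting from $\bz$ last letters outside $\Lambda$ gives $U''\in\cP$ with $U''_\Lambda=U_\Lambda\cap U'_\Lambda$. So $\cP$ is a distributive lattice whose join is the union.

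Suppose that $U$ covers $U_1,\ldots,U_m$ in $\cP$, with $m\geq2$. For $i\neq j$ we have $U=U_i\cup U_j$, so $U\setminus U_i=U_j\setminus U_i$. By Lemma \ref{Lem=Square} each $U\setminus U_i$ carries two distinct non-adjacent letters, and by \eqref{Eqn=Meet} letters for different $i$ are adjacent. Thus $m\leq\nu$.

Represent $\cP$ by the down-sets of a poset $Q$. An antichain of size $m$ generates a down-set which covers $m$ others, so $Q$ is a union of $\nu$ chains. Word length is positive and strictly increasing on $\cP$. A prefix of length at most $d$ therefore corresponds to a down-set with at most $d-1$ elements, which can meet each chain in at most $d$ ways. Two down-sets which agree on the first $\nu-1$ chains are comparable, and hence equal if the prefixes have the same length.
\end{proof}

\subsection{Hecke C$^\ast$-algebras}\label{Sect=Hecke}
For positive numbers $q=(q_s)_s$ put $p_s=q_s^{-1/2}(q_s-1)$. Let $A_s\subseteq M_2(\mathbb{C})$ be generated by $T_s=\left(\begin{smallmatrix}0&1\\1&p_s\end{smallmatrix}\right)$, with $\Omega_s$ the first basis vector. Then $\cH=\ell^2(W)$, and $A$ is the {\bf Hecke C$^\ast$-algebra} $C^\ast_{r,q}(W)$, see \cite{Caspers}. For a reduced word $\bw=w_1\cdots w_d$ the operator $T_\bw=T_{w_1}\cdots T_{w_d}$ satisfies $T_\bw\Omega=\delta_\bw$. We write $\Vert x\Vert_2=\Vert x\Omega\Vert$. For a clique word $\bc$ let $p_\bc$ be the product of the $p_s$ over its letters, with $p_e=1$, and put $C_q=\max_\bc\vert p_\bc\vert$.

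For $x=\sum_{\vert\bw\vert=d}x(\bw)T_\bw$ and $(\alpha,\beta)\in I_d$, formulas \eqref{Eqn=Tensor} and \eqref{Eqn=Fact} give the matrix
\begin{equation}\label{Eqn=Entries}
E_\alpha xE_\beta=p_\bc\,\big(x(\bu\bc\bv^{-1})\big)_{\sh(\bu\bc)=\alpha,\ \sh(\bv\bc)=\beta}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{Thm=B}]
Theorem \ref{Thm=A} and Lemma \ref{Lem=Count} give \eqref{Eqn=TwoSided}. Each coefficient $x(\bw)$ occurs at most $N_d$ times in \eqref{Eqn=Entries}. Taking Hilbert--Schmidt norms gives $\Vert\kappa_d(x)\Vert\leq C_qN_d^{1/2}\Vert x\Vert_2$, and \eqref{Eqn=Haagerup} follows.

Now suppose that $\Gamma$ is not complete, $p:=\min_sp_s>0$ and $d\geq\nu$. Choose pairs $\{s_i,t_i\}$, $1\leq i\leq\nu$, as in the definition of $\nu$. They generate commuting infinite dihedral groups $W_i$. For positive integers $n_i$ with sum $d$, let $\bw_i=s_it_is_i\cdots$ have length $n_i$ and put $\bw=\bw_1\cdots\bw_\nu$. The operator $T_\bw$ acts on the invariant subspace $\bigotimes_i\ell^2(W_i)$ as $\bigotimes_iT_{\bw_i}$.

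Let $\xi_i\in\ell^2(W_i)$ be the normalised indicator function of the ball of radius $2d$, which has $4d+1$ elements. There are $n_i$ factorisations $\bw_i=\bu\bc\bv^{-1}$ with $\vert\bc\vert=1$. For each of them there are $d+1$ elements $\br\in W_i$ of length at most $d$ with $\bc\br$ reduced. The words $\bv\bc\br$ and $\bu\bc\br$ are then alternating and lie in the ball, and the block \eqref{Eqn=Blocks} is the scalar $p_\bc\geq p$. All terms in Lemma \ref{Lem=Sort} have non-negative matrix entries. So for $\xi=\bigotimes_i\xi_i$,
\begin{equation}\label{Eqn=Lower}
\langle T_\bw\xi,\xi\rangle\geq\prod_{i=1}^\nu\frac{p\,n_i(d+1)}{4d+1}\geq(p/4)^\nu\,n_1\cdots n_\nu .
\end{equation}
For $x=T_\bw$ the matrix \eqref{Eqn=Entries} has at most one non-zero entry in each row and column. Choosing all $n_i\geq\lfloor d/\nu\rfloor$ we obtain
\begin{equation}\label{Eqn=Example}
\Vert\kappa_d(T_\bw)\Vert\leq C_q,\qquad\Vert T_\bw\Vert_2=1,\qquad\Vert T_\bw\Vert\geq(p/4)^\nu\lfloor d/\nu\rfloor^\nu .
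\end{equation}
Hence the exponent in \eqref{Eqn=TwoSided} is optimal. Next let $x$ be the sum of the $T_\bw$ over all choices of $n_1,\ldots,n_\nu$. Then $\Vert x\Vert_2^2=\binom{d-1}{\nu-1}$, while summing \eqref{Eqn=Lower} gives $\Vert x\Vert\geq(p/4)^\nu\binom{d+\nu-1}{2\nu-1}$. So $\Vert x\Vert/\Vert x\Vert_2$ grows like $d^{(3\nu-1)/2}$, and the exponent in \eqref{Eqn=Haagerup} is optimal.
\end{proof}

\begin{remark}\label{Rmk=Scaling}
Keeping only one solution of \eqref{Eqn=Fact} deletes entries from the corners of $T_\bw$, and the first bound in \eqref{Eqn=Example} remains valid. So under either repair in Remark \ref{Rmk=Square}, a left inverse of the unscaled embedding has norm at least of order $d^\nu$ for these algebras. The same holds for any embeddings bounded by $\Vert\cdot\Vert_2$ uniformly in $d$. A scaling factor of order $d^{\nu-1}$ is therefore needed to reach the linear bound of Theorem \ref{Thm=A} from any of these maps.
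\end{remark}

\end{document}
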